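\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\capa}{\operatorname{cap}}
\title{Chains of condensers and upper estimates\\ of difference seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begingroup
\narrower\noindent
{\it Abstract.} For all $p>1$ and $q>0$, and on an arbitrary domain, we characterize the measures $\mu$ for which the $L_q(\mu)$-norm of $u(x)-u(y)$ is dominated by the $L_p$-norm of $\nabla u$. Maz'ya's isocapacitary criterion covers $q>p$; the new one involves chains of condensers. In $\R^n$ it can be replaced by conditions on balls if $q>p$ or $p>n$. A counterexample shows that single condensers do not suffice in general: for $p=q=2$, on every Euclidean domain of dimension $n\ge2$, the inequality may fail although it holds for all capacitary potentials.
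\par\endgroup

\bigskip\noindent
{\small{\it Mathematics Subject Classification (2020)}: 46E35, 31B15, 26D10}

\medskip\noindent
{\small{\it Key words}: difference seminorms, isocapacitary inequalities, condensers, capacitary potentials, Carleson measures}

\section{Introduction}

Many inequalities of Sobolev type are equivalent to a comparison between a measure and a capacity \cite{M2}. In \cite{M1} Maz'ya applied this principle to the inequality
\begin{equation}\label{main}
\langle u\rangle_{q,\mu}:=\Bigl(\int_\Omega\int_\Omega|u(x)-u(y)|^q\mu(dx,dy)\Bigr)^{1/q}\le C\|\nabla u\|_{L_p(\Omega)},\qquad u\in C^\infty(\Omega).
\end{equation}
Here $\Omega$ is a domain in a Riemannian manifold, and $\mu$ is a nonnegative Borel measure on $\Omega\times\Omega$ which is locally finite off the diagonal and does not charge it. By Theorem 4 of \cite{M1}, for $q>p>1$ inequality (\ref{main}) is equivalent to
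\begin{equation}\label{iso}
\mu(E\times F)^{p/q}\le A\,\capa_p(E,F)
\end{equation}
for all condensers $(E,F)$. That paper also settles the case $q\ge p=1$. For $q=p>1$ it shows that (\ref{iso}) is insufficient and gives a stronger, sufficient condition. It does not treat $q<p$. Conditions for the weighted one-dimensional inequality (cf.\ Problem 3 in \cite{KMP}) were derived from the theory of Hardy--Steklov operators in \cite{HS}, \cite{NU}. We know of no characterization of (\ref{main}) for $q\le p$, $p>1$ in higher dimensions.

\smallskip
In Sect.~2 we obtain a criterion for every $\Omega$, every $p>1$ and every $q>0$, with explicit constants independent of the dimension. For $q=p$ it reads
$$
\int_\Omega\int_\Omega d(x,y)^p\,\mu(dx,dy)\le const\cdot(r_1+\dots+r_N).
$$
Here $r_1,\dots,r_N$ are the resistances of an arbitrary chain of nested condensers, and $d(x,y)$ is the total resistance of those which separate $x$ from $y$. Chains of length one give (\ref{iso}). The proof is short. It combines Maz'ya's parametrization of level sets by resistance with Carleson's embedding theorem. For trace inequalities with $q<p$, nested sequences of sets were used in \cite{M2}, \cite{MN}.

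\smallskip
Sect.~3 concerns $\Omega=\R^n$. For $q>p$, $p\le n$ we show that concentric balls suffice in (\ref{iso}). For $p>n$ we give criteria without capacities for all $q>0$.

\smallskip
For $q=p$ one would like a criterion which involves only one condenser at a time. The natural candidate is the inequality itself, tested on the capacitary potential $h$ of each condenser:
\begin{equation}\label{test}
\langle h\rangle_{p,\mu}^p\le A\,\capa_p(E,F).
\end{equation}
This condition is necessary and implies (\ref{iso}). Its analogue characterizes the trace inequality \cite{M2}, and it is akin to the testing conditions of \cite{KS}. We prove that it is sufficient in $\R^n$ for $p>n$. Sect.~4 and 5, the main part of the paper, show that {\it for $p=2$ it is insufficient on every domain in $\R^n$, $n\ge2$}. The construction was suggested by the failure of Carleson's theorem for Hilbert space valued functions \cite{NTV}, and by the iterated graphs and forking Markov chains of \cite{MeN}. No result of these papers is used. We do not decide whether (\ref{test}) is sufficient in $\R^n$ for $p\le n$, $p\ne2$.

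\section{Criterion in terms of chains of condensers}

Throughout, $1<p<\infty$, $0<q<\infty$ and $p'=p/(p-1)$. We write $\hat\mu$ for the sum of $\mu$ and its image under $(x,y)\mapsto(y,x)$, so that
$\langle u\rangle_{q,\mu}^q=\iint(u(x)-u(y))_+^q\,d\hat\mu$.

A {\it condenser} is a pair $(E,F)$ of disjoint sets closed in $\Omega$. A locally Lipschitz function $u$ is {\it admissible} for it if $u\ge1$ on $E$ and $u\le0$ on $F$. Its capacity $\capa_p(E,F)$ is the infimum of $\int_\Omega|\nabla u|^pdx$ over such $u$, and its {\it resistance} is
$$r(E,F)=\capa_p(E,F)^{1/(1-p)}.$$
A locally Lipschitz function with gradient in $L_p$ can be approximated by smooth functions, uniformly and in the gradient norm. Hence it is immaterial which of the two classes is used here and in (\ref{main}).

A {\it chain} is a finite sequence of condensers $(E_i,F_i)$, $1\le i\le N$, with resistances $r_i\in(0,\infty)$, such that $E_i\cup F_{i+1}=\Omega$ for $i<N$. The sets $E_i$ then decrease, the sets $F_i$ increase, and the gaps $\Omega\setminus(E_i\cup F_i)$ are disjoint. Put
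$$d(x,y)=\sum_{i:\ x\in E_i,\ y\in F_i}r_i .$$
Taking suprema over all chains, we define
\begin{align*}
\mathcal A&=\sup\Bigl(\sum_ir_i\Bigr)^{-1/p}\Bigl(\iint d^{\,q}\,d\hat\mu\Bigr)^{1/q}&&\text{if }q\ge p,\\
\mathcal A&=\sup\Bigl(\sum_ir_i\Bigl(\iint_{E_i\times F_i}d^{\,q-1}\,d\hat\mu\Bigr)^{\frac p{p-q}}\Bigr)^{\frac{p-q}{pq}}&&\text{if }q<p.
\end{align*}
Let $c_s=2^{1/s}s'$. Let $\gamma=1$ if $q\ge p$, and $\gamma=c_{p/q}^{-1/q}$ if $q<p$.

\medskip
{\bf Theorem 1.} {\it Inequality $(\ref{main})$ holds if and only if $\mathcal A<\infty$. Its best constant satisfies $\gamma\mathcal A\le C\le c_p\mathcal A$.}

\medskip
We need a form of Carleson's embedding theorem \cite{Ca} (for $q<p$ compare \cite{Ve}), and include its proof. By $f_I$ we denote the mean of $f$ over $I$, and by $M$ the uncentered maximal operator. Its norm in $L_s(\R)$ is at most $c_s$, since each one-sided maximal operator has norm $s'$.

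\medskip
{\bf Lemma 1.} {\it Let $\nu$ be a measure on the set of bounded open subintervals $I$ of an interval $\Lambda$, and let $H$ be the best constant in
$$\Bigl(\int\Bigl(\int_If\,dt\Bigr)^q\nu(dI)\Bigr)^{1/q}\le H\|f\|_{L_p(\Lambda)},\qquad f\ge0 .$$
For $q\ge p$ put $a^q=\sup_J|J|^{-q/p}\int_{I\subset J}|I|^q\nu(dI)$, where $J$ is a bounded subinterval of $\Lambda$. For $q<p$ put $a^q=\|w\|_{L_{p/(p-q)}}$, where $w(t)=\int_{I\ni t}|I|^{q-1}\nu(dI)$. Then $\gamma a\le H\le c_pa$.}

\smallskip
{\bf Proof.} Put $\rho=|I|^q\nu$. Let $q\ge p$. The indicator of $J$ gives $a\le H$. An interval with $f_I>t$ lies in a component of $\{Mf>t\}$, so $\rho\{f_I>t\}\le a^q|\{Mf>t\}|^{q/p}$. Therefore
$$\int f_I^q\,d\rho\le a^q\int_0^\infty|\{Mf>t\}|^{q/p}d(t^q)\le a^q\|Mf\|_{L_p}^q .$$
Let $q<p$. We have $\int g_I\,d\rho=\int gw\,dt$ for $g\ge0$. Since $f_I^q\le((Mf)^q)_I$, H\"older's inequality gives $H\le c_pa$. Since $g_I\le((Mg)^{1/q})_I^q$, we also get $\int gw\,dt\le H^q\|Mg\|_{L_{p/q}}$. By duality, $a^q\le c_{p/q}H^q$. $\square$

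\medskip
{\bf Proof of Theorem 1.} Given a chain, cut $\Lambda=(0,\sum r_i)$ into consecutive cells $\Lambda_i$ of lengths $r_i$. The indices with $x\in E_i$, $y\in F_i$ are consecutive, so their cells form an interval $I(x,y)$ of length $d(x,y)$. Let $\nu$ be the image of $\hat\mu|_{\{d>0\}}$ under this map.

The supremum over all chains of the constant $a$ of Lemma 1 equals $\mathcal A$. For $q<p$ this is immediate. For $q\ge p$ it is enough to consider unions $J$ of consecutive cells, and consecutive condensers again form a chain. It remains to prove that $C=\sup H$.

{\it Necessity.} Let $u_i$ be admissible for $(E_i,F_i)$, with $0\le u_i\le1$. For $f\ge0$ put $u=\sum_iu_i\int_{\Lambda_i}f$. If $d(x,y)>0$, then $u_i(x)\ge u_i(y)$ for every $i$, whence $u(x)-u(y)\ge\int_{I(x,y)}f$. The gradient of $u_i$ vanishes a.e.\ outside the $i$th gap. Thus the infimum of $\|\nabla u\|_{L_p}^p$ over the choices of the $u_i$ is
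$$\sum_i r_i^{1-p}\Bigl(\int_{\Lambda_i}f\Bigr)^p\le\int_\Lambda f^p .$$
So $H\le C$.

{\it Sufficiency.} Let $u$ be smooth and nonconstant, with $\nabla u\in L_p$. For small $\delta>0$, let $t_0<\dots<t_N$ be the multiples of $\delta$ in $(\inf u,\sup u)\cap[-1/\delta,1/\delta]$. Put $E_i=\{u\ge t_i\}$ and $F_i=\{u\le t_{i-1}\}$. These sets have interior points and $\Omega$ is connected, so the capacities are positive by Poincar\'e's inequality. Truncating $u$, we get
$$\delta^pr_i^{1-p}\le\int_{t_{i-1}<u<t_i}|\nabla u|^pdx .$$
Thus we have a chain, and the function $f$ equal to $\delta/r_i$ on $\Lambda_i$ satisfies $\|f\|_{L_p}\le\|\nabla u\|_{L_p}$. As $\delta\to0$, the integral of $f$ over $I(x,y)$ tends to $(u(x)-u(y))_+$. Fatou's lemma gives $C\le\sup H$. $\square$

\medskip
{\bf Corollary 1.} {\it Let $q\ge p$, and let $\varphi$ be nonincreasing on $(0,\infty]$. If $\mu(E\times F)\le\varphi(r(E,F))$ for all condensers of finite capacity, then}
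$$C^q\le2q(q-1)c_p^q\,\sup_{L>0}L^{1-q/p}\int_0^L\varphi(s)s^{q-2}ds .$$

{\bf Proof.} For $i\le j$, the test function $\sum_{k=i}^jr_ku_k/\sum_{k=i}^jr_k$ shows that $r(E_j,F_i)\ge r_i+\dots+r_j$. If $s<t$, $s\in\Lambda_i$ and $t\in\Lambda_j$, it follows that
$\nu\{I\ni s,t\}=\hat\mu(E_j\times F_i)\le2\varphi(t-s)$. Now integrate the identity
$$|I|^q=q(q-1)\iint_{s,t\in I,\ s<t}(t-s)^{q-2}ds\,dt$$
with respect to $\nu$ and apply Theorem 1. $\square$

\smallskip
For $q>p$ and $\varphi(s)=A^{q/p}s^{-q/p'}$ this recovers Theorem 4 of \cite{M1}. For $q=p$ it gives the sufficient condition of Theorem 5 of \cite{M1}, without the auxiliary hypothesis $S<\infty$ made there. The substitution $dt=\sigma\,dx$ in Lemma 1 yields the following weighted result.

\medskip
{\bf Corollary 2} (One-dimensional case). {\it Let $\Omega$ be an interval, let $\sigma>0$ be locally integrable, and put $\varrho(x,y)=|\int_x^y\sigma|$. The inequality $\langle u\rangle_{q,\mu}\le C(\int_\Omega|u'|^p\sigma^{1-p}dx)^{1/p}$ holds for all locally absolutely continuous $u$ if and only if}
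\begin{align*}
&\sup_{a<b}\ \varrho(a,b)^{-q/p}\iint_{[a,b]^2}\varrho^q\,d\mu<\infty&&(q\ge p),\\
&\int_\Omega\Bigl(\iint_{x<t<y}\varrho^{q-1}d\hat\mu\Bigr)^{p/(p-q)}\sigma(t)\,dt<\infty&&(q<p).
\end{align*}

\section{Criteria involving balls (the case $\Omega=\R^n$)}

In this section $c$ depends only on $n$, $p$, $q$, and $B_{xy}=B(x,2|x-y|)$.

\medskip
{\bf Theorem 2.} {\it For $\Omega=\R^n$, inequality $(\ref{main})$ is equivalent to the following conditions.}

(i) {\it If $p\le n$ and $q>p$: for all $z\in\R^n$ and $R\ge2r>0$,}
$$\hat\mu(E\times F)^{p/q}\le A\capa_p(E,F),\qquad E=\overline{B(z,r)},\quad F=\R^n\setminus B(z,R).$$

(ii) {\it If $p>n$ and $q\ge p$: $\iint_{B\times B}|x-y|^qd\mu\le A|B|^{q/p}$ for all balls $B$.}

(iii) {\it If $p>n$ and $q<p$: the function $W(z)=\iint_{B_{xy}\ni z}|x-y|^{q-n}d\mu$ belongs to $L_{p/(p-q)}(\R^n)$.}

\smallskip
{\bf Proof.} (i) Necessity is clear. The proof of sufficiency adapts Adams' argument for the trace inequality \cite{Ad} (for $p=n$ compare \cite{MP}). Let $A=1$. By Corollary 1 it is enough to verify (\ref{iso}) for compact $E$ and $F$. Put $\mathcal S=(E\times F)\cup(F\times E)$ and $m=\hat\mu(\mathcal S)<\infty$. Let $k(x,y;z)=|z-x|^{1-n}$ if $|z-x|<|x-y|$, and $k=0$ otherwise. Comparison with the mean over the ball with diameter $[x,y]$ gives
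$$|u(x)-u(y)|\le c\int\bigl(k(x,y;z)+k(y,x;z)\bigr)|\nabla u(z)|\,dz .$$
Hence $m\le c\|\nabla u\|_{L_p}\|g\|_{L_{p'}}$ for admissible $u$, where $g(z)=\int_{\mathcal S}k\,d\hat\mu$. We must show that $\|g\|_{L_{p'}}\le cm^{1-1/q}$.

Put $\nu_d(X)=\hat\mu\{(x,y)\in\mathcal S:x\in X,\ |x-y|\ge d\}$. The hypothesis, the formulas for the capacity of a spherical condenser, and a covering by balls of radius $d/4$ when $r>d/4$, give for $r\le4d$
$$\nu_d(B(z,r))\le c\,r^{(n-p)q/p}\quad(p<n),\qquad \nu_d(B(z,r))\le c\,(\log(2+d/r))^{-q/p'}\quad(p=n).$$
Let $p<n$. Since $g(z)\le c\int_0^\infty r^{-n}\nu_{r/2}(B(z,r))\,dr$, Minkowski's inequality yields
$$\|g\|_{L_{p'}}\le cm^{1/p'}\int_0^\infty r^{-n/p}\min\{m,r^{(n-p)q/p}\}^{1/p}dr=cm^{1-1/q}.$$
Let $p=n$, and let $g_d$ be the part of $g$ due to pairs with $|x-y|\ge d$. Ordering pairs by length, we have
$$g(z)^{p'}\le p'\int_{\mathcal S}k(x,y;z)\,g_{|x-y|}(z)^{p'-1}d\hat\mu .$$
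Put $\psi(t)=\min\{m,(\log(2+1/t))^{-q/p'}\}$ and let $s\le d$. A pair $(x',y')$ with $2^js\le|x'-x|<2^{j+1}s$, $j\ge1$, contributes to $g_d$ on $B(x,s)$ only if $|x'-y'|\ge2^{j-1}s$. So the mean of $g_d$ over $B(x,s)$ is at most
$$c\sum_{j\ge0}(2^js)^{1-n}\psi(2^js/d)\le cs^{1-n}\psi(s/d).$$
Since $p'-1=1/(n-1)\le1$, Jensen's inequality on dyadic balls centered at $x$ gives
$$\int k(x,y;z)\,g_{|x-y|}(z)^{p'-1}dz\le c\sum_{i\ge0}\psi(2^{-i})^{p'-1}\le cm^{p'-1-p'/q}.$$
Integration over $\mathcal S$ completes the proof of (i).

\smallskip
(ii), (iii). {\it Sufficiency.} Fix $s=(n+p)/2$ and put $f=|\nabla u|^s$. By Morrey's inequality, $|u(x)-u(y)|\le c|x-y|(f_{B_{xy}})^{1/s}$. In case (iii) this gives $\langle u\rangle_{q,\mu}^q\le c\int(Mf)^{q/s}W\,dz$, and H\"older's inequality applies. In case (ii) we use Vitali's lemma. The balls with $f_B>t$ contain a disjoint family $\{B_j\}$ such that each of them lies in some $5B_j$. Therefore
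$$\iint_{f_{B_{xy}}>t}|x-y|^qd\mu\le cA\,|\{Mf>t\}|^{q/p},$$
and we conclude as in Lemma 1.

{\it Necessity.} For a ball $B$ choose $\phi_{B,i}\in C_0^\infty(6B)$ with $|\nabla\phi_{B,i}|\le c$ and $\phi_{B,i}(z)=z_i+const$ on $5B$. Substituting these functions in (\ref{main}) gives (ii).

To get (iii), let $g\ge0$ be bounded with compact support. For $k\in\mathbb Z$ let $\{B_{kj}\}_j$ be a Vitali family, as above, for the balls with $g_B>2^k$. Consider finite sums
$u=\sum\pm2^{k/q}\phi_{B_{kj},i}$ with independent random signs. By duality and the maximal theorem, $\|\sum a_B\chi_{6B}\|_{L_p}\le c\|\sum a_B\chi_B\|_{L_p}$ for $a_B\ge0$. Hence
$$\|\nabla u\|_{L_p}\le c\|(Mg)^{1/q}\|_{L_p}\le c\|g\|_{L_{p/q}}^{1/q}.$$
For real numbers $b_l$ we have $\Ex|\sum\pm b_l|^q\ge\frac12\max|b_l|^q$. If $2^k<g_{B_{xy}}\le2^{k+1}$, then $x$ and $y$ lie in one ball $5B_{kj}$. Averaging (\ref{main}) over the signs and exhausting the family, we obtain
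$$\int gW\,dz=c\iint g_{B_{xy}}|x-y|^qd\mu\le cC^q\|g\|_{L_{p/q}} .$$
Duality gives (iii). $\square$

\medskip
We now make (\ref{test}) precise. For a condenser of finite capacity take a minimizing sequence with $0\le u_k\le1$. A subsequence converges a.e.\ to a function $h$, and $\nabla u_k\to\nabla h$ in $L_p$. This $h$ is the {\it capacitary potential}. We use (\ref{test}) only when $p>n$, so that $h$ is continuous, or when both marginals of $\mu$ are absolutely continuous. In either case, for $q=p$, (\ref{main}) implies (\ref{test}) by Fatou's lemma, and (\ref{test}) implies (\ref{iso}).

\medskip
{\bf Corollary 3.} {\it Let $q=p>n$, and let $\Omega$ be $\R^n$ or, if $n=1$, any interval. Then $(\ref{test})$ is equivalent to $(\ref{main})$.}

\smallskip
{\bf Proof.} For $n=1$ use Corollary 2 and the potentials which are linear on $[a,b]$ and constant on either side. For $\Omega=\R^n$ and $B=B(x_0,r)$, put $L=4\sqrt n$ and $z^i=x_0-Lre_i$. Let $h_i$ be the potential of the spherical condenser with center $z^i$ and radii $(L\pm1)r$. Its capacity is $cr^{n-p}$, and its radial derivative is comparable to $1/r$ in absolute value. On $B$ the gradient of $|x-z^i|$ differs from $e_i$ by at most $2/L$. Hence $|x-y|\le cr\max_i|h_i(x)-h_i(y)|$ for $x,y\in B$, and (\ref{test}) implies condition (ii) of Theorem 2. $\square$

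\section{A construction on trees}

Let $T$ be a finite tree with root $o$. We write $|z|$ for the generation of a vertex $z$ and $z^-$ for its parent, and we identify $z\ne o$ with the edge $z^-z$. The notation $e\preceq z$ means that the edge $e$ lies on the path from $o$ to $z$, and $e\prec z$ means that, in addition, $e\neq z$. Given conductances $\kappa_z>0$ and weights $m(x,y)\ge0$, put
$$\partial v(z)=v(z)-v(z^-),\quad \E(v)=\sum_{z\ne o}\kappa_z(\partial v(z))^2,\quad Q(v)=\sum_{x,y}m(x,y)(v(x)-v(y))^2 .$$
The same letters denote the associated bilinear forms. Let $\lambda=\max Q(v)/\E(v)$, and let $v^*$ be a maximizer with $v^*(o)=0$ and $\E(v^*)=1$. Thus $Q(\cdot,v^*)=\lambda\E(\cdot,v^*)$.

An operator $S$ is called {\it causal} if
$$Sv(z)=\sum_{e\prec z}\sigma(z,e)\,\partial v(e),\qquad|\sigma|\le1 .$$
We look for trees with $\lambda$ much larger than $\tau$ on which, for some causal $S$,
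\begin{equation}\label{star}
Q(v)\le\tau\,\E(v)+\E(v,Sv)\qquad\text{for all }v .
\end{equation}

{\bf Lemma 2.} {\it For each integer $d\ge1$ there is a weighted tree with $\lambda\ge d^2/9$ which satisfies $(\ref{star})$ with $\tau=6d$.}

\smallskip
{\bf Proof.} All trees in this proof are {\it graded}, that is, $m(x,y)=0$ unless $|x|=|y|$. Start from a root with two children $x,y$, unit conductances and $Q(v)=\frac12(v(x)-v(y))^2$. Then $\lambda=1$, and (\ref{star}) holds with $\tau=1$, $S=0$. Given a graded tree $T$ satisfying (\ref{star}) with $\lambda\ge1$, we construct a graded tree $T'$ with
$$\tau'=\tau+6,\qquad\lambda'\ge\lambda+\sqrt\lambda .$$
Since then $\sqrt{\lambda'}\ge\sqrt\lambda+1/3$, the lemma will follow. Below, $c$ depends only on the data of $T$. We first choose a small $\varepsilon>0$ and then a large integer $K$.

\smallskip
{\it Step 1. The block $D$.} On $T$ put
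$$\Sigma(z)=\sum_{j=1}^{|z|}\varepsilon^j+(\lambda K)^{-1/2}v^*(z),\qquad P(o)=1,\qquad P(z)=\kappa_z\,\partial\Sigma(z)\quad(z\ne o).$$
For small $\varepsilon$ and large $K$ we have $\partial\Sigma>0$, $\Sigma\le3\varepsilon$, and
$$P^*(z):=P(z)-\sum_{e^-=z}P(e)>0 .$$
As $T$ is graded,
\begin{equation}\label{QS}
Q(\cdot,\Sigma)=(\lambda/K)^{1/2}\E(\cdot,v^*),\qquad Q(\Sigma)=1/K .
\end{equation}
Add a new root $\hat o$ as the parent of $o$. To each $z\in T$ attach a path, called a {\it leak}, in such a way that all leaves of the resulting tree $D$ belong to one generation $N$. On the leak at $z$ put $P=P^*(z)$. Define $\theta(\hat o)=0$ and $\theta=\frac12+\Sigma$ on $T$, and let $\theta$ increase to $1$ in equal steps along each leak. Put $\ell=\partial\theta$, and give $D$ the conductances $P/\ell$. On $T$ they coincide with $\kappa$.

Let $\omega=(\omega_1,\dots,\omega_N)$ be the random path from $\hat o$ to a leaf which visits each $z$ with probability $P(z)$. Then $\sum_i\ell(\omega_i)=1$, and the energy on $D$ is
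$$\E_D(f)=\Ex\sum_i(\partial f(\omega_i))^2/\ell(\omega_i).$$
For a function on $D$, the symbols $\E$, $Q$ and $S$ refer to its restriction to $T$.

If $\phi$ is given on $T$ and $\phi(o)=0$, let $\phi^D$ be its extension which vanishes at $\hat o$ and goes linearly to zero along each leak. Since $P^*(z)\le c\varepsilon$ for $z\ne o$, the leaks contribute at most $c\varepsilon\E(\phi)$ to $\E_D(\phi^D)$. Moreover, $\E_D(\theta,\phi^D)=\Ex\,\phi^D(\omega_N)=0$.

\smallskip
{\it Step 2. An estimate on $D$.} For a function $f$ on $D$ put
$$a_i=\frac{\partial f(\omega_i)}{\ell(\omega_i)},\qquad\bar a=\sum_i\ell(\omega_i)a_i,\qquad\Delta(f)=\Ex\sum_i\ell(\omega_i)(a_i-\bar a)^2 .$$
The number $t=a_1=2\partial f(o)$ is not random. Since $\ell(o)=1/2$, we have $t^2\le2\E_D(f)$ and $\Ex(t-\bar a)^2\le2\Delta(f)$. Put $w=f-t\theta$. Along each path the sum of $\ell$ over the edges of $T$ is at most $3\varepsilon$. Therefore
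$$\E_D(w)\le3\Delta(f),\qquad\E(w)\le(1+\sqrt{6\varepsilon})^2\Delta(f).$$
By (\ref{star}) and (\ref{QS}),
$$Q(f)\le\tau\E(w)+\E(w,\phi)+t^2/K,\qquad\text{where }\ \phi=Sw+2t(\lambda/K)^{1/2}v^* .$$
Define $S_Df=\phi^D$. This operator is causal on $D$. Indeed, the only new coefficient is that of $\partial f(o)$. At $z\in T\setminus\{o\}$ it equals $4(\lambda/K)^{1/2}v^*(z)-2S\Sigma(z)$, which is at most $cK^{-1/2}+6\varepsilon\le1$ in modulus.

We have $\E(\phi)\le c(\Delta(f)+t^2/K)$ and $\E_D(w,\phi^D)=\E_D(f,\phi^D)$. Estimating the contribution of the leaks by Cauchy's inequality, we find
$$|\E(w,\phi)-\E_D(f,S_Df)|\le c\sqrt\varepsilon\,(\Delta(f)+t^2/K).$$
Thus, for small $\varepsilon$,
\begin{equation}\label{block}
Q(f)\le(\tau+1)\Delta(f)+4K^{-1}\E_D(f)+\E_D(f,S_Df).
\end{equation}

{\it Step 3. The tree $T'$.} Take independent copies $\omega^\alpha$ of $\omega$, indexed by the words $\alpha$ of length $0\le|\alpha|\le K$ in the letters $1,\dots,N$. Put $I_\emptyset=[0,1]$, and cut $I_\alpha$, from left to right, into intervals $I_{\alpha1},\dots,I_{\alpha N}$ of lengths $|I_\alpha|\,\ell(\omega_i^\alpha)$. The intervals $I_\beta$ with $|\beta|=K+1$ are called {\it cells}. The {\it label} of the cell $I_\beta$ is the list $(z_0,\dots,z_K)$ of the vertices $\omega_i^\alpha$, where $\alpha i$ runs over the initial segments of $\beta$. It determines $|I_\beta|$.

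The vertices of generation $j$ of $T'$ are the possible sequences of labels of the first $j$ cells, and the parent is obtained by deleting the last label. The conductance of a vertex is its probability divided by the length of its last cell. Evaluate a function $v$ on $T'$ along the random path, at the right ends of the cells, and interpolate linearly. This gives a random function on $[0,1]$, with derivative $\dot v$, and the energy on $T'$ is
$$\E'(v)=\Ex\int_0^1\dot v^2ds .$$

Fix all $\omega^{\alpha'}$ with $\alpha'\ne\alpha$. Then $I_\alpha$ is fixed, and the vertex of $T'$ reached at the right end of $I_{\alpha i}$ depends only on $\omega_i^\alpha$. Hence we can define a function $v_\alpha$ on $D$ by
$$v_\alpha(\hat o)=0,\qquad\partial v_\alpha(\omega_i^\alpha)=|I_\alpha|^{-1}\int_{I_{\alpha i}}\dot v\,ds .$$
Put
$$Q'(v)=\sum_{|\alpha|\le K}\Ex\,|I_\alpha|\,Q(v_\alpha).$$
This is a nonnegative combination of squared differences of $v$ at vertices of equal generation. So $T'$ is graded.

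\smallskip
{\it Step 4. Proof of $(\ref{star})$ for $T'$.} The numbers $a_i$ and $\bar a$ for $v_\alpha$ are the means of $\dot v$ over $I_{\alpha i}$ and $I_\alpha$. By telescoping and by Jensen's inequality, respectively,
$$\sum_\alpha\Ex|I_\alpha|\Delta(v_\alpha)\le\E'(v),\qquad\sum_\alpha\Ex|I_\alpha|\E_D(v_\alpha)\le(K+1)\E'(v).$$
Let $\psi_\alpha$ be the continuous function on $[0,1]$ which vanishes outside the interior of $I_\alpha$, is linear on each $I_{\alpha i}$, and equals $|I_\alpha|\,(S_Dv_\alpha)(\omega_i^\alpha)$ at the right end of $I_{\alpha i}$. Then
$$\Ex\int_0^1\dot v\,\dot\psi_\alpha\,ds=\Ex|I_\alpha|\,\E_D(v_\alpha,S_Dv_\alpha).$$
Since $S_D$ is causal, the value of $\psi_\alpha$ at the right end of a cell $I_\beta\subset I_{\alpha i}$ is a linear combination of the increments of $v$ over the intervals $I_{\alpha i'}$, $i'<i$. The coefficients have modulus at most $1$ and are determined by the labels up to $I_\beta$. The increment over an earlier cell $I_{\beta'}$ can therefore occur for only one $\alpha$, namely the longest common initial segment of $\beta$ and $\beta'$. Consequently $S'v=\sum_\alpha\psi_\alpha$ is a causal operator on $T'$. Summing (\ref{block}), we obtain for $K\ge4$
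$$Q'(v)\le(\tau+6)\E'(v)+\E'(v,S'v).$$

{\it Step 5. The lower bound for $\lambda'$.} Put $g=(v^*)^D$, $b=\partial g/\ell$ and $\eta=\E_D(g)$. Then $1\le\eta\le1+c\varepsilon$, and $\sum_i\ell(\omega_i)b(\omega_i)=0$ on every path. Define $v$ on $T'$ by prescribing, on a cell with label $(z_0,\dots,z_K)$,
$$\dot v=b(z_0)\prod_{k=1}^K\bigl(1+K^{-1/2}b(z_k)\bigr).$$
For $|\alpha|=k\ge1$, the mean $A_\alpha$ of $\dot v$ over $I_\alpha$ is the product of the first $k$ factors. Therefore
$$\sum_{|\alpha|=k}\Ex|I_\alpha|A_\alpha^2=\eta(1+\eta/K)^{k-1},\qquad1\le k\le K+1 .$$
Further, $v_\emptyset=g$, and $v_\alpha=A_\alpha(\theta+K^{-1/2}g)$ for $1\le|\alpha|\le K$. By (\ref{QS}), $Q(v_\alpha)=A_\alpha^2(1+\sqrt\lambda)^2/K$ for these $\alpha$. Hence
$$\E'(v)=\eta(1+\eta/K)^K,\qquad Q'(v)=\lambda+(1+\sqrt\lambda)^2\bigl((1+\eta/K)^K-1\bigr).$$
As $\varepsilon\to0$ and $K\to\infty$, the quotient $Q'(v)/\E'(v)$ tends to
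$\lambda+(1-e^{-1})(2\sqrt\lambda+1)>\lambda+\sqrt\lambda$. $\square$

\medskip
Now drop the grading and subdivide the edges. Replace an edge of conductance $\kappa$ by $j$ edges of conductance $j\kappa$ in series, keep $Q$, and extend $Sv$ by linear interpolation. This preserves $\lambda$, causality and (\ref{star}). Working from the leaves towards the root, we may thus assume that
\begin{equation}\label{sub}
\sum_{e^-=z}\kappa_e\le\kappa_z\qquad\text{for all }z\ne o .
\end{equation}

We shall also use a property of capacitary potentials $h$ for $p=2$, valid both on trees and on domains. Let $|\phi|\le1$. If $u$ is admissible, so is $u+t(\pm\phi+2u-1)$ for $t>0$. Passing to the limit along a minimizing sequence and differentiating at $t=0$, we get
\begin{equation}\label{var}
|\E(h,\phi)|\le2\,\E(h)\sup|\phi| .
\end{equation}
On a domain, $\E$ here stands for the Dirichlet integral. By mollification, $\phi$ may then be any bounded function in $W^1_2$ with compact support.

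The operator $S$ is not uniformly bounded in the supremum norm. The next lemma replaces it by a bounded nonlinear map.

\medskip
{\bf Lemma 3.} {\it Assume $(\ref{star})$ and $(\ref{sub})$. To each $v:T\to[0,1]$ one can assign a function $\Phi v$ on $T$ such that $|\Phi v|\le21$ and
$$Q(v)\le(4\tau+9)\E(v)+\E(v,\Phi v).$$
Moreover, $\Phi v(z)$ is a Lipschitz function of the increments $\partial v(e)$, $e\prec z$, and vanishes when they all vanish. In particular, $\Phi v(o)=0$.}

\smallskip
{\bf Proof.} Put $V(z)=\sum_{e\preceq z}|\partial v(e)|$. Let $z_0$ be the last common ancestor of $x$ and $y$. Call the pair $(x,y)$ {\it short} if both $V(x)$ and $V(y)$ are less than $V(z_0)+2$, and {\it long} otherwise.

{\it Short pairs.} Let $\chi(s)=\min\{1,(3-|s|)_+\}$ and $\chi_s(z)=\chi(V(z^-)-s)$. Define $v_s$ by $\partial v_s=\chi_s\,\partial v$. Its variation along any path from the root is at most $7$, so $|Sv_s|\le7$. Put $\Phi v(o)=0$ and
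$$\Phi v(z)=\frac12\int_{\R}\chi_s(z)\,Sv_s(z)\,ds .$$
Then $|\Phi v|\le21$, and $\Phi v$ depends on $v$ as stated.

For a short pair and $V(z_0)\le s\le V(z_0)+2$ we have $v_s(x)-v_s(y)=v(x)-v(y)$. So the short pairs contribute to $Q(v)$ at most
$$\frac12\int Q(v_s)\,ds\le3\tau\E(v)+\frac12\int\E(v_s,Sv_s)\,ds .$$
For $|z|\ge2$,
$$\partial(\chi_sSv_s)(z)=\chi_s(z)\,\partial(Sv_s)(z)+(\chi_s(z)-\chi_s(z^-))\,Sv_s(z^-),$$
and $\int|\chi_s(z)-\chi_s(z^-)|\,ds\le2|\partial v(z^-)|$. Since $Sv_s(z)=0$ for $|z|\le1$, Cauchy's inequality and (\ref{sub}) give
$$\Bigl|\frac12\int\E(v_s,Sv_s)\,ds-\E(v,\Phi v)\Bigr|\le7\sum_{|z|\ge2}\kappa_z|\partial v(z)|\,|\partial v(z^-)|\le7\E(v).$$

{\it Long pairs.} For an integer $j$ and an edge $e$ with $V(e^-)\le j<V(e)$, let $g_{je}$ equal $\min\{V-j,1\}$ on $\{z:e\preceq z\}$ and $0$ elsewhere. Then $\sum_{j,e}\E(g_{je})\le\E(v)$.

Let $h_{je}$ be the potential of the condenser formed by $\{g_{je}=1\}$ and the complement of $\{z:e\preceq z\}$. It takes values in $[0,1]$. It is nondecreasing along paths from the root, since passing to the running maximum preserves admissibility and does not increase the energy. Hence $|Sh_{je}|\le1$. By (\ref{star}) and (\ref{var}),
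$$Q(h_{je})\le(\tau+2)\E(h_{je})\le(\tau+2)\E(g_{je}).$$
If $V(x)\ge V(z_0)+2$, take $j=\lceil V(z_0)\rceil$. The corresponding edge $e\preceq x$ lies between $z_0$ and $x$, so $h_{je}(x)=1$ and $h_{je}(y)=0$. The same argument applies with $x$ and $y$ interchanged. As $|v(x)-v(y)|\le1$, the long pairs contribute at most $(\tau+2)\E(v)$. $\square$

\section{Insufficiency of capacitary potentials (the case $p=q=2$)}

{\bf Theorem 3.} {\it Let $\Omega$ be any domain in $\R^n$, $n\ge2$. There is a measure $\mu$ on $\Omega\times\Omega$, locally finite off the diagonal and with absolutely continuous marginals, such that
$$\langle h\rangle_{2,\mu}^2\le\capa_2(E,F)$$
for the capacitary potential $h$ of every condenser $(E,F)$ of finite capacity, whereas}
$$\sup\bigl\{\langle u\rangle_{2,\mu}:\ u\in C_0^\infty(\Omega),\ \|\nabla u\|_{L_2(\Omega)}\le1\bigr\}=\infty .$$

{\bf Proof.} Write points as $(\xi,\zeta)\in\R^2\times\R^{n-2}$. For $n=2$ everything involving $\zeta$ is to be omitted. After a translation and a dilation, $\Omega$ contains the closure of $U_o\times B'$, where $U_o\subset\R^2$ and $B'\subset\R^{n-2}$ are the unit balls. Fix $\eta\in C_0^\infty(B')$ with $0\le\eta\le1$ and $\eta=1$ near the origin. Let $T$ be a tree from Lemma 2, subdivided so that (\ref{sub}) holds. The constants $c$ may depend on $T$ and $\eta$, but not on the large parameter $R$ introduced next.

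\smallskip
{\it Step 1. Realization of $T$ in the plane.} Fix a small $\vartheta>0$ depending on $T$. Starting from $U_o$, we construct discs $U_z$ of radii $\rho_z$. In $U_z$ choose disjoint discs $U_e'$ of radius $\vartheta\rho_z$, one for each child $e$ of $z$, which cover at most half of its area. Let $U_e$ be concentric with $U_e'$, with radius
$$\rho_e=\vartheta\rho_z\exp(-2\pi R/\kappa_e).$$
Put $Y_z=U_z\setminus\bigcup_{e^-=z}U_e'$. Let $b_e$ equal $1$ on $U_e$ and $0$ outside $U_e'$, and be harmonic in the annulus between. The annuli are disjoint, and
\begin{equation}\label{be}
\|\nabla b_e\|_{L_2}^2=\kappa_e/R,\qquad\|b_e\|_{L_2}\le c\rho_{e^-}/R .
\end{equation}
For $\phi$ on $T$ with $\phi(o)=0$ put $\tilde\phi=\sum_e\partial\phi(e)\,b_e$. Then $\tilde\phi=\phi(z)$ on $Y_z$, $\sup|\tilde\phi|=\max|\phi|$, and $\|\nabla\tilde\phi\|_{L_2}^2=\E(\phi)/R$. Define a finite measure $\mu_T$ by
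$$\int f\,d\mu_T=\frac1R\sum_{x,y}\frac{m(x,y)}{|Y_x||Y_y|}\int_{B'}\int_{Y_x}\int_{Y_y}f\bigl((\xi,\zeta),(\xi',\zeta)\bigr)\,d\xi'\,d\xi\ \eta(\zeta)\,d\zeta .$$
Its marginals are absolutely continuous.

\smallskip
{\it Step 2. The lower bound.} Let $u=\widetilde{v^*}(\xi)\,\eta_1(\zeta)$, where $\eta_1$ is smooth, supported in $\{\eta=1\}$, and $\|\eta_1\|_{L_2}=1$. Then $\langle u\rangle_{2,\mu_T}^2=\lambda/R$, and $\|\nabla u\|_{L_2}^2=1/R+O(R^{-2})$ by (\ref{be}). After mollification we obtain, for large $R$, a nonzero $u\in C_0^\infty(\Omega)$ with
\begin{equation}\label{low}
\langle u\rangle_{2,\mu_T}^2\ge\tfrac12\lambda\,\|\nabla u\|_{L_2}^2 .
\end{equation}

{\it Step 3. The upper bound.} Let $h$ be a capacitary potential in $\Omega$. For a.e.\ $\zeta\in B'$ let $v=v^\zeta$ be the function on $T$ whose value at $z$ is the mean of $h(\cdot,\zeta)$ over $Y_z$. Then $0\le v\le1$. Put $G=G(\zeta)=\|\nabla_\xi h(\cdot,\zeta)\|_{L_2(U_o)}$.

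The Poincar\'e and trace inequalities on a disc are dilation invariant in the plane. They show that the variance of $h(\cdot,\zeta)$ over $Y_z$ is at most $cG^2$. They also show that its means over $\partial U_z$ and over $\partial U_e'$, $e^-=z$, differ from $v(z)$ by at most $cG$. Now $\int\nabla_\xi h\cdot\nabla b_e\,d\xi$ equals $\kappa_e/R$ times the difference of the means over $\partial U_e$ and $\partial U_e'$. Therefore
\begin{equation}\label{pair}
\Bigl|\int\nabla_\xi h\cdot\nabla\tilde\phi\,d\xi-R^{-1}\E(v,\phi)\Bigr|\le cR^{-1}G\,\E(\phi)^{1/2}.
\end{equation}
Taking $\phi=v-v(o)$, we get $\E(v)^{1/2}\le(R^{1/2}+c)G$. So, for large $R$,
\begin{equation}\label{en}
\E(v)\le2RG^2,\qquad\E(\Phi v)\le c\,\E(v)\le cRG^2 .
\end{equation}
Put $\Psi(\xi,\zeta)=\eta(\zeta)\,\widetilde{\Phi v^\zeta}(\xi)$. By the variance bound, Lemma 3, (\ref{pair}) and (\ref{en}),
\begin{equation}\label{up}
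\begin{split}
\langle h\rangle_{2,\mu_T}^2&\le R^{-1}\int\bigl(Q(v^\zeta)+cG^2\bigr)\eta\,d\zeta\\
&\le(8\tau+18+cR^{-1/2})\|\nabla h\|_{L_2}^2+\int_\Omega\nabla_\xi h\cdot\nabla_\xi\Psi\,dx .
\end{split}
\end{equation}

It remains to estimate $\nabla_\zeta\Psi$. The coefficient $\partial(\Phi v^\zeta)(e)$ of $b_e$ is a Lipschitz function of the values of $v^\zeta$ at $e^-$ and its ancestors. These values are means over sets of area at least $\rho_{e^-}^2$. Hence
$$|\nabla_\zeta\,\partial(\Phi v^\zeta)(e)|\le c\rho_{e^-}^{-1}\|\nabla_\zeta h(\cdot,\zeta)\|_{L_2(U_o)} .$$
The factor $\rho_{e^-}^{-1}$ is cancelled by the second estimate in (\ref{be}). Using (\ref{be}) and (\ref{en}) for the term containing $\nabla\eta$, we find
$$\|\nabla_\zeta\Psi\|_{L_2}\le cR^{-1/2}\|\nabla h\|_{L_2}.$$
Thus $\Psi\in W_2^1$, it has compact support in $\Omega$, and $|\Psi|\le21$. By (\ref{var}),
$$\int_\Omega\nabla_\xi h\cdot\nabla_\xi\Psi\,dx=\int_\Omega\nabla h\cdot\nabla\Psi\,dx-\int_\Omega\nabla_\zeta h\cdot\nabla_\zeta\Psi\,dx\le(42+cR^{-1/2})\|\nabla h\|_{L_2}^2 .$$
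Fix $R$ large, depending on $T$ but not on the condenser. Then (\ref{up}) gives
\begin{equation}\label{fin}
\langle h\rangle_{2,\mu_T}^2\le(8\tau+61)\capa_2(E,F)\le109\,d\,\capa_2(E,F).
\end{equation}

{\it Step 4. Summation.} Let $\mu_j$ be the measure just constructed for $d=4^j$, and put
$$\mu=\frac1{109}\sum_{j\ge1}8^{-j}\mu_j .$$
By (\ref{fin}), $\langle h\rangle_{2,\mu}^2\le\capa_2(E,F)$ for all condensers of finite capacity. In particular, $\mu(E\times F)<\infty$ for disjoint closed balls in $\Omega$, so $\mu$ is locally finite off the diagonal. By (\ref{low}) and Lemma 2, the square of the supremum in the theorem is at least $2^j/(18\cdot109)$ for every $j$. $\square$

\medskip
{\bf Remark.} Corollary 3 and Theorem 3 show that, for $p=q=2$ and a domain in $\R^n$, testing on capacitary potentials characterizes (\ref{main}) if and only if $n=1$. The proof of Lemma 2 relies on orthogonality and does not apply to $p\ne2$.

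\end{document}
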